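\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{B\'ezout inequalities for the length of local cohomology modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{13D45, 13N10, 14F10, 13A35}

\begin{abstract}
Let $I\subset R=k[x_1,\dots,x_n]$ be an ideal generated in degrees
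$d_1\geq d_2\geq\cdots$. In positive characteristic we determine the largest
possible length of the $D$-module $H^j_I(R)$. It is attained by arrangements of
linear spaces and is at most $(2^{d_1}-1)\cdots(2^{d_j}-1)$, whatever the number
of variables and of generators. In every characteristic we extend the refined
B\'ezout inequality to all composition factors of local cohomology, bound the
Lyubeznik numbers, and find the exact exponential growth rate of the maximal
total length.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the number of composition factors that a local
cohomology module of a polynomial ring can have, given the degrees of the
equations of its support. We solve this extremal problem in positive
characteristic. The resulting bounds take the same form as B\'ezout's theorem,
which they contain as a limiting case.

The proofs rest on one additive invariant of $D$-modules, introduced in
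Section~\ref{secRank}. It is defined in the same way in all characteristics,
and the little that we need from the general theory is recalled in
Section~\ref{secLocalCohomology}.

Unless we say otherwise, $k$ is an algebraically closed field and
$R=k[x_1,\dots,x_n]$. The coefficient of $t^m$ in a power series $P$ is written
$[t^m]P$.

\subsection{The refined B\'ezout inequality}
Suppose that an ideal $I\subset R$ is generated by polynomials of degree at most
$d$, with no restriction on their number. Then the irreducible components $Z$ of
$V(I)\subset\A^n$ satisfy
\begin{equation}\label{eqBezout}
  \sum_Z \frac{\deg Z}{d^{\,\codim Z}}\leq 1,
\end{equation}
see \cite[Section 12.3]{Ful}. Equality holds for a general complete intersection
of hypersurfaces of degree $d$.

The components can be read off from local cohomology, since a component of
codimension $j$ is also a component of the support of $H^j_I(R)$. These modules
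carry much more information, coming from the singularities of $V(I)$ and from the
intersections of its components. We want an inequality that accounts for all of it.

\subsection{Composition factors of local cohomology}
Let $D$ be the ring of $k$-linear differential operators on $R$. It is the free
$R$-module on the divided powers $\partial^{[\alpha]}$, which act by
$\partial^{[\alpha]}x^\beta=\binom{\beta}{\alpha}x^{\beta-\alpha}$. Lyubeznik
proved that $H^j_I(R)$ has finite length over $D$ \cite{L93,L97,L11}. This is the
source of the finiteness of its associated primes and Bass numbers, and it raises
the question of how large the length can be.

Katzman, Ma, Smirnov and Zhang \cite{KMSZ} studied this question using the
multiplicity of holonomic modules \cite{Bav,L11}. They showed that $R[1/f]$ has
length at most $(\deg f+1)^n$. For an ideal with $r$ generators of degree $d$, the
\v Cech complex then gives
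\begin{equation}\label{eqKMSZ}
  \length H^j_I(R)\leq \binom rj (jd+1)^n .
\end{equation}
Formulas for the length are known for special classes, such as isolated
singularities in positive characteristic \cite{KMSZ,Bit}. To our knowledge the
optimal bound in terms of degrees has not been determined before, even for
principal ideals.

A simple $D$-module has a single associated prime, so its support is an
irreducible closed subset of $\A^n$. In view of \eqref{eqBezout}, we count each
factor with the degree of its support.

\begin{definition}
Let $M$ be a $D$-module of finite length. We put
\[
  \ell_m(M)=\sum_N \deg\Supp N,\qquad L(M;t)=\sum_{m=0}^n\ell_m(M)\,t^m,
\]
where $N$ runs, with repetitions, over the composition factors of $M$ whose
support has codimension $m$.
\end{definition}

The polynomial $L(M;t)$ is additive in short exact sequences, and
$\length M\leq L(M;1)$. The following examples show what has to be bounded.

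\begin{ex}\label{exArrangement}
Let $j\leq n$. Take $d_1+\dots+d_j$ affine hyperplanes in general position and
divide them into groups of sizes $d_1,\dots,d_j$. Let $f_i$ be the product of the
equations in the $i$-th group, $F=f_1\cdots f_j$ and $I=(f_1,\dots,f_j)$, so that
\[
  H^j_I(R)=R[1/F]\Big/\sum_i R[f_i/F].
\]
Consider a set $S$ of $m\leq n$ of the hyperplanes which meets every group. Let
$Z_S$ be their intersection and $g$ the product of the equations of the remaining
hyperplanes. Each $R[f_i/F]$ has no pole along some member of $S$. Hence the
natural nonzero map $R[1/F]\to H^m_{Z_S}(R[1/g])$ factors through $H^j_I(R)$.
Its image has support $Z_S$, so $H^j_I(R)$ has a composition factor with this
support. Counting the sets $S$, we find at least
\[
  [t^m]\prod_{i=1}^j\big((1+t)^{d_i}-1\big)
\]
composition factors with support of codimension $m$.
\end{ex}

\begin{ex}\label{exCone}
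Let $k=\C$, and let $I$ define the cone $X$ over a smooth complete intersection
$Y\subset\PP^{n-1}$ of codimension $j\leq n-1$. Up to duality, $H^j_I(R)$
corresponds to the perverse sheaf $\C_X[n-j]$ under the Riemann--Hilbert
correspondence. The kernel of the map from this sheaf onto the intersection
complex is the primitive middle cohomology of $Y$, placed at the vertex. Therefore
\[
  \ell_n\big(H^j_I(R)\big)=|\chi(Y)-(n-j)|.
\]
Taking $Y$ defined over $\overline{\mathbb Q}$ gives the same count over any
algebraically closed field of characteristic zero. For a cubic hypersurface the
number is $(2^n+2(-1)^n)/3$.
\end{ex}

\begin{ex}\label{exTwoSpaces}
Let $V(I)$ be the union of two complementary linear subspaces of $\A^n$, of
distinct codimensions $a,b\geq2$. Then $I$ is generated by quadrics. By the
Mayer--Vietoris sequence, the nonzero local cohomology modules are simple and sit
in degrees $a$, $b$ and $n-1$, with polynomials $t^a$, $t^b$ and $t^n$. The last
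one does not correspond to any component of $V(I)$.
\end{ex}

We will see that Example~\ref{exArrangement} is extremal in positive
characteristic, and that Example~\ref{exCone} has the largest possible growth
rate in characteristic zero.

\section{Main Results}

From now on, $I\subset R$ is generated by $r$ polynomials whose degrees are at
most $d_1\geq\dots\geq d_r\geq1$. An equation of degree $d$ enters our bounds
through the following series.

\begin{definition}
For $d\geq1$ we set
\[
  w_d(t)=
  \begin{cases}
    (1+t)^d-1 & \text{if }\operatorname{char}k>0,\\[2pt]
    \dfrac{dt}{1-(d-1)t} & \text{if }\operatorname{char}k=0.
  \end{cases}
\]
\end{definition}

\begin{thm}\label{thmMain}
For $1\leq j\leq r$ and $0\leq m\leq n$,
\[
  \ell_m\big(H^j_I(R)\big)\leq [t^m]\,w_{d_1}(t)\cdots w_{d_j}(t).
\]
In positive characteristic, the ideals of Example~\ref{exArrangement} give
equality for all $m\leq n$ at once.
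\end{thm}

Only the $j$ largest degrees appear, and the number of generators plays no role.

\begin{cor}\label{corLength}
Let $\operatorname{char}k>0$. The maximal length of $H^j_I(R)$, among all ideals
with the given degree bounds, is exactly
\[
  \sum_{m=0}^n\,[t^m]\prod_{i=1}^j\big((1+t)^{d_i}-1\big).
\]
In particular, the length and the number of associated primes of $H^j_I(R)$ are
at most $\prod_{i\leq j}(2^{d_i}-1)$. Every associated prime has height at most
$d_1+\dots+d_j$.
\end{cor}

\begin{proof}
The first statement combines Theorem~\ref{thmMain} with
Example~\ref{exArrangement}. For the others, note that an associated prime of a
$D$-module of finite length is associated to one of its composition factors.
\end{proof}

For instance, in positive characteristic $R[1/f]$ has length at most
$\binom d0+\dots+\binom dn$, where $d=\deg f$. For large $d$ this is smaller than
$(d+1)^n$ by a factor of about $n!$, and it never exceeds $2^d$.

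\begin{rem}
Y.~Zhang \cite{Zh} proved that, in positive characteristic, the associated primes
of $H^j_I(R)$ have height at most the sum of the degrees of all the generators.
Corollary~\ref{corLength} needs only $j$ of these degrees. Independence of $n$ is
the kind of uniformity that appears in Stillman's problem \cite{AH}. For the
length it fails in characteristic zero, as the cubic cones of
Example~\ref{exCone} show.
\end{rem}

The modules in different cohomological degrees cannot all be large at the same
time. This is expressed by the next result.

\begin{thm}\label{thmBezout}
Let $t,y>0$ be real numbers, with $(d_1-1)t<1$ if $\operatorname{char}k=0$. Then
\[
  \sum_j L\big(H^j_I(R);t\big)\,y^j\leq\prod_{i=1}^r\max\{1,\;y\,w_{d_i}(t)\}.
\]
In particular, if $d_1=\dots=d_r=d$, then
\begin{equation}\label{eqKraft}
  \sum_j\frac{L\big(H^j_I(R);t\big)}{w_d(t)^j}\leq1 .
\end{equation}
\end{thm}

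Since $w_d(t)=dt+O(t^2)$, letting $t\to0$ in \eqref{eqKraft} gives back
\eqref{eqBezout}. The choice $t=y=1$ gives the following.

\begin{cor}\label{corTotal}
In positive characteristic,
\[
  \sum_j\length H^j_I(R)\leq\prod_{i=1}^r(2^{d_i}-1).
\]
This bound is attained whenever $n\geq d_1+\dots+d_r$.
\end{cor}

We also control the Bass numbers $\mu^i(\fp,H^j_I(R))$. For a prime $\fp\supset I$
of height $m$, these are the Lyubeznik numbers $\lambda_{i,m-j}$ of the local ring
$(R/I)_\fp$.

\begin{thm}\label{thmBass}
For every prime $\fp\subset R$ of height $m$, every $i\geq0$ and $1\leq j\leq r$,
\[
  \mu^i\big(\fp,H^j_I(R)\big)\leq[t^m]\,(1+t)^i\,w_{d_1}(t)\cdots w_{d_j}(t).
\]
\end{thm}

In positive characteristic this number is thus at most
$2^i\prod_{a\leq j}(2^{d_a}-1)$, and it vanishes for $m>i+d_1+\dots+d_j$.

Our last result concerns ideals with arbitrarily many generators. Let $T(n,d)$ be
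the supremum of $\sum_j\length H^j_I(R)$ over all ideals generated in degree at
most $d$.

\begin{thm}\label{thmGrowth}
Let $d\geq2$, and put
\[
  \beta=\frac1{2^{1/d}-1}\ \text{ if }\operatorname{char}k>0,
  \qquad
  \beta=2d-1\ \text{ if }\operatorname{char}k=0.
\]
There is a constant $c>0$, depending only on $d$, such that
$c\,\beta^n/n\leq T(n,d)\leq\beta^n$ for all $n\geq1$.
\end{thm}

\subsection{Some remarks on scope and methods}

\begin{rem}
Extending the ground field cannot decrease the length of a $D$-module. Hence our
upper bounds for lengths hold over every field.
\end{rem}

\begin{rem}
Two questions are left open. In characteristic zero we do not determine the exact
maximum of $\length H^j_I(R)$. In either characteristic, we determine $T(n,d)$
only up to a factor linear in $n$.
\end{rem}

\begin{rem}
Comparison with general complete intersections is a familiar way of bounding
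Betti numbers, see \cite{Kat,WZ,PZZ}. Lemma~\ref{lemSpecialization} is a
$D$-module counterpart of the specialization arguments for perverse sheaves in
\cite{WZ}. The degree estimate in Lemma~\ref{lemCharP} is the contraction property
of the Cartier operator, used by Anderson \cite{And} and Blickle \cite{Bli}; a
related estimate underlies \cite{Zh}. Binomial bounds of a similar shape were
found by Schwede and Tucker \cite{ST} for compatibly Frobenius split subvarieties.
\end{rem}

\section{Preliminaries}

We first collect the facts on local cohomology which reduce our theorems to a
count of factors supported at points. Then we introduce the invariant that
bounds this count.

\subsection{Local cohomology and $D$-modules}\label{secLocalCohomology}

For a maximal ideal $\fm$ we write $E_\fm=H^n_\fm(R)$. This is a simple $D$-module
whose socle over $R$ is one-dimensional. The following results hold in every
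characteristic.

\begin{prop}[\cite{HS,L93,L97,L00,L11}]\label{propFacts}\leavevmode
\begin{enumerate}
\item A module obtained from $R$ by finitely many localizations at elements and
local cohomology functors has finite length over $D$. In particular, it has
finitely many associated primes.
\item A $D$-module supported at $\fm$ is a direct sum of copies of $E_\fm$.
\item For $M=H^j_I(R)$ and a prime $\fp$, the module $H^i_\fp(M)_\fp$ is a direct
sum of $\mu^i(\fp,M)$ copies of the injective hull of $R/\fp$.
\end{enumerate}
\end{prop}

The next two lemmas are standard.

\begin{lem}\label{lemEdge}
Let $J\subset J'$ be ideals and $M$ an $R$-module. If $H^a_J(M)$ is supported on
$V(J')$ for all $a<j$, then the natural map $H^j_{J'}(M)\to H^j_J(M)$ is
injective.
\end{lem}

\begin{proof}
In the spectral sequence $H^b_{J'}(H^a_J(M))\Rightarrow H^{a+b}_{J'}(M)$, the
terms with $a<j$ and $b>0$ vanish. The only term left in total degree $j$ is
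$H^0_{J'}(H^j_J(M))$.
\end{proof}

\begin{lem}\label{lemEmbedding}
For $j\leq r$ there are $f_1,\dots,f_j\in I$ with $\deg f_i\leq d_i$ such that
$H^j_I(R)$ is a $D$-submodule of $H^j_{(f_1,\dots,f_j)}(R)$.
\end{lem}

\begin{proof}
Let $h_1,\dots,h_r$ be the given generators. Choose successively
$f_i=h_i+\sum_{l>i}a_{il}h_l$ with general $a_{il}\in k$. Since
$I=(f_1,\dots,f_{i-1},h_i,\dots,h_r)$, the polynomial $f_i$ does not vanish
identically on any component of $V(f_1,\dots,f_{i-1})\setminus V(I)$. So
$f_1,\dots,f_j$ is a regular sequence at each of its common zeros outside $V(I)$,
and Lemma~\ref{lemEdge} applies.
\end{proof}

Given $0\leq m\leq n$, let $k'$ be an algebraic closure of
$k(x_{m+1},\dots,x_n)$ and put
\begin{equation}\label{eqSlice}
  R'=k'[x_1,\dots,x_m].
\end{equation}
This is a flat $R$-algebra, and $H^j_I(R)\otimes_RR'=H^j_{IR'}(R')$. The
generators of $IR'$ satisfy the same degree bounds as those of $I$.

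\begin{lem}\label{lemSlice}
After a general linear change of coordinates,
\[
  \ell_m\big(H^j_I(R)\big)\leq\ell_m\big(H^j_{IR'}(R')\big).
\]
\end{lem}

\begin{proof}
The divided powers of $\partial_1,\dots,\partial_m$ are linear over
$k[x_{m+1},\dots,x_n]$. Hence a composition series of $H^j_I(R)$ induces a
filtration of $H^j_{IR'}(R')$ by modules over the ring of $k'$-linear differential
operators on $R'$.

Let $N$ be a factor whose support $Z$ has codimension $m$. In general coordinates,
$(x_{m+1},\dots,x_n)\colon Z\to\A^{n-m}$ is finite and separable of degree
$\deg Z$. By flatness, $N\otimes_RR'$ is supported on the geometric generic fibre
of this map, which consists of $\deg Z$ points. So $N\otimes_RR'$ has at least
$\deg Z$ composition factors supported at points.
\end{proof}

\subsection{The rank over constant coefficient operators}\label{secRank}

Let $\Gamma\subset D$ be the commutative algebra spanned over $k$ by the
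$\partial^{[\alpha]}$. In characteristic zero it is a polynomial ring, and we let
$\K$ be its field of fractions. In positive characteristic, the
$\partial^{[\alpha]}$ with $\alpha\neq0$ span an ideal $\Gamma^+$ of nilpotent
elements, and we let $\K=\Gamma/\Gamma^+=k$. In both cases $\K$ is the residue
field at the generic point of $\operatorname{Spec}\Gamma$.

\begin{definition}
For a $D$-module $M$ we put $\rho(M)=\dim_\K(\K\otimes_\Gamma M)$.
\end{definition}

The definition makes sense over any field, and $\rho$ is unchanged by field
extensions. In characteristic zero, $\rho(M)$ is the holonomic rank of the Fourier
transform of $M$.

\begin{prop}\label{propRank}
The functor $\K\otimes_\Gamma-$ is exact on $D$-modules. Every $D$-module $M$ of
finite length satisfies $\ell_n(M)\leq\rho(M)$.
\end{prop}

\begin{proof}
In characteristic zero the functor is a localization, and $E_\fm$ is free of rank
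one over $\Gamma$.

Suppose that $\operatorname{char}k=p>0$, and let $q$ be a power of $p$. The ring
$R$ is free over its subring $R^q$ of $q$-th powers, with basis the monomials
$x^\alpha$, $0\leq\alpha_i<q$. Write $x^{\mathrm{top}}=(x_1\cdots x_n)^{q-1}$.
Let $D_q=\End_{R^q}(R)\subset D$, and let $\pi\in D_q$ be the projection onto
$x^{\mathrm{top}}R^q$. Let $\Gamma_q^+\subset D_q$ be the span of the
$\partial^{[\alpha]}$ with $\alpha\neq0$ and all $\alpha_i<q$. We have
\begin{equation}\label{eqTop}
  \partial_i^{[b]}x_i^{q-1}=(-1)^bx_i^{q-1-b}\qquad(0\leq b<q).
\end{equation}
Therefore $\Gamma_q^+R$ is the sum of the $x^\alpha R^q$ with
$x^\alpha\neq x^{\mathrm{top}}$, that is, $\Gamma^+_qR=(1-\pi)R$. As $R$ is free
over $R^q$, it follows that $\Gamma_q^+D_q=(1-\pi)D_q$. Thus
\[
  M/\Gamma_q^+M=M/(1-\pi)M\cong\pi M,
\]
which is an exact functor of $M$ because $\pi$ is idempotent. The direct limit of
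these functors over $q$ is $\K\otimes_\Gamma-$, so it is exact too.

For $\fm=(x_1-a_1,\dots,x_n-a_n)$, the coefficient of $\prod_i(x_i-a_i)^{-1}$ is a
nonzero linear form on $E_\fm$ which vanishes on $\Gamma^+E_\fm$. Hence
$\rho(E_\fm)\geq1$ in every characteristic. The second assertion now follows from
exactness and Proposition~\ref{propFacts}(2).
\end{proof}

\section{Top local cohomology}

Let $f=(f_1,\dots,f_j)$ be any sequence of polynomials with $\deg f_i\leq d_i$,
where $d_i\geq1$. We write
\[
  F=f_1\cdots f_j,\qquad M_f=H^j_{(f_1,\dots,f_j)}(R),\qquad\eta=[1/F]\in M_f .
\]
The aim of this section is the following estimate. Its point is that $f$ need not
be a regular sequence.

\begin{prop}\label{propTop}
We have $\ell_n(M_f)\leq\rho(M_f)\leq[t^n]\,w_{d_1}(t)\cdots w_{d_j}(t)$.
\end{prop}

Since $M_f=0$ for $j>n$, we assume that $j\leq n$.

\subsection{Transversal complete intersections}
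Let $\bar f_i$ be the homogeneous part of $f_i$ of degree $d_i$. We call $f$
\emph{transversal} if its homogenizations in degrees $d_1,\dots,d_j$ define a
smooth subscheme of codimension $j$ in $\PP^n$, transversal to the hyperplane at
infinity. By Bertini's theorem this is a nonempty open condition on $f$. It implies
that $\bar f_1,\dots,\bar f_j$ is a regular sequence, which defines a smooth
(possibly empty) subscheme of $\PP^{n-1}$.

\begin{lem}\label{lemCharP}
If $\operatorname{char}k=p>0$ and $f$ is transversal, then
\[
  \rho(M_f)\leq[t^n]\prod_{i=1}^j\big((1+t)^{d_i}-1\big).
\]
\end{lem}

\begin{proof}
Put $s=d_1+\dots+d_j$ and $V=R_{\leq s-n}\,\eta\subset M_f$, where $R_{\leq a}$
denotes the polynomials of degree at most $a$. For a power $q$ of $p$, consider
the map
\[
  \Phi_q(u)=x^{\mathrm{top}}u^q
\]
on $R[1/F]$. It is additive, satisfies $\Phi_q(cu)=c^q\Phi_q(u)$ for $c\in k$, and
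preserves each $R[f_i/F]$. So it acts on $M_f$, and the span of $\Phi_q(V)$ has
dimension at most $\dim V$.

Take an element $b/F^a$ of $R[1/F]$. For $q\geq a$, write
$bF^{q-a}=\sum_\alpha x^\alpha b_\alpha^q$ with $0\leq\alpha_i<q$. The operators
in $\Gamma_q^+$ commute with multiplication by $q$-th powers. Hence
\eqref{eqTop} gives
\[
  \frac b{F^a}=\sum_\alpha x^\alpha\Big(\frac{b_\alpha}F\Big)^q
  \equiv\Phi_q\Big(\frac{b_{\mathrm{top}}}F\Big)
  \pmod{\Gamma^+R[1/F]}.
\]
The summands $x^\alpha b_\alpha^q$ have no monomial in common, so
\[
  q\deg b_{\mathrm{top}}+n(q-1)\leq\deg b+qs .
\]
For $q>\deg b+n$ this forces $\deg b_{\mathrm{top}}\leq s-n$. Consequently, any
finite subset of $M_f/\Gamma^+M_f$ lies in the image of $\Phi_q(V)$ for large $q$.
This proves $\rho(M_f)\leq\dim V$.

The class $\eta$ is annihilated by the $f_i$. Passing to leading forms, $\dim V$
is at most the dimension of the part of degree $\leq s-n$ of
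$R/(\bar f_1,\dots,\bar f_j)$. By the Koszul complex, this dimension equals
\[
  \sum_{S\subset\{1,\dots,j\}}(-1)^{|S|}\binom{s-\sum_{i\in S}d_i}{n}
  =[t^n]\prod_{i=1}^j\big((1+t)^{d_i}-1\big).\qedhere
\]
\end{proof}

\begin{lem}\label{lemCharZero}
If $\operatorname{char}k=0$ and $f$ is transversal, then
\[
  \rho(M_f)\leq[t^n]\prod_{i=1}^j\frac{d_it}{1-(d_i-1)t}.
\]
\end{lem}

\begin{proof}
At each of their common zeros, the $f_i$ are part of a system of local
coordinates. Hence $M_f=D\eta$. Filter $D$ by the degree in $x$, giving the
$\partial_i$ degree zero. The associated graded ring is $k[\xi,x]$, where $\xi_i$
is the class of $\partial_i$. The induced filtration of $D\eta$ is exhaustive and
consists of $\Gamma$-submodules. Thus $\rho(M_f)$ is the rank of
$\operatorname{gr}M_f$ over $k[\xi]$.

Form the matrix with rows $df_1,\dots,df_j$ and $(\partial_1,\dots,\partial_n)$.
Its minors of size $j+1$, written with the derivatives on the right, are vector
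fields which kill every $f_i$. So they annihilate $\eta$, as do the $f_i$
themselves. Taking symbols, we obtain
\[
  \rho(M_f)\leq\dim_{k(\xi)}B/\Delta,\qquad
  B=k(\xi)[x]/(\bar f_1,\dots,\bar f_j),
\]
where $\Delta$ is generated by the minors of size $j+1$ of the matrix with rows
$d\bar f_1,\dots,d\bar f_j,\xi$.

The ideal $\Delta$ has no zero other than the origin. Indeed, at any other zero
$x$, the vector $\xi$ would be a combination of the $d\bar f_i(x)$. Euler's formula
would give $\sum\xi_ix_i=0$, so the generic hyperplane would be tangent to the
smooth variety $\{\bar f=0\}\subset\PP^{n-1}$. This contradicts Bertini's theorem.

Now $B$ is a graded Cohen--Macaulay ring of dimension $n-j$ and multiplicity
$d_1\cdots d_j$. The determinantal ideal $\Delta$ has the expected codimension
$n-j$, and the rows of its matrix have degrees $d_1-1,\dots,d_j-1,0$. The
Thom--Porteous formula \cite[Theorem 14.4]{Ful} gives
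\[
  \dim_{k(\xi)}B/\Delta
  =d_1\cdots d_j\cdot[t^{n-j}]\prod_{i=1}^j\frac1{1-(d_i-1)t}.\qedhere
\]
\end{proof}

\subsection{Specialization}
The equations of an arbitrary $f$ do not deform in a flat family. Nevertheless,
$\rho$ cannot go up at the special fibre.

\begin{lem}\label{lemSpecialization}
Let $\tilde f_1,\dots,\tilde f_j\in R[\varepsilon]$ reduce to $f_1,\dots,f_j$ at
$\varepsilon=0$. Let $M_{\tilde f}$ be their top local cohomology module over the
ground field $k(\varepsilon)$. Then $\rho(M_f)\leq\rho(M_{\tilde f})$.
\end{lem}

\begin{proof}
Consider the $\K[\varepsilon]$-module
\[
  G=\K\otimes_\Gamma H^j_{(\tilde f_1,\dots,\tilde f_j)}(R[\varepsilon]).
\]
Its rank is $\rho(M_{\tilde f})$. Top local cohomology is the cokernel of the last
\v Cech differential, so it commutes with base change. Therefore
$G/\varepsilon G=\K\otimes_\Gamma M_f$.

The differential operators on $k[\varepsilon]$ commute with $\Gamma$, and so they
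act on $G$. Let $G_0\subset G$ be the submodule of elements killed by a power of
$\varepsilon$. By Proposition~\ref{propFacts}(2) in one variable, $G_0$ is a direct
sum of copies of $k[\varepsilon^{\pm1}]/k[\varepsilon]$. In particular,
$G_0\subset\varepsilon G$.

Let $u_1,\dots,u_a\in G$ have linearly independent images in $G/\varepsilon G$.
Suppose that they satisfy a nontrivial relation over $\K[\varepsilon]$, and write
it as $\varepsilon^b\sum c_iu_i=0$ with some $c_i(0)\neq0$. Then
$\sum c_iu_i\in G_0\subset\varepsilon G$, which contradicts their independence
modulo $\varepsilon$. Hence $a$ is at most the rank of $G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propTop}]
The first inequality is Proposition~\ref{propRank}. For the second, choose a
transversal sequence $g$ with the same degree bounds and put
$\tilde f=f+\varepsilon g$. Transversality is an open condition, invariant under
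scaling, so $\tilde f$ is transversal over an algebraic closure of
$k(\varepsilon)$. The result follows from Lemma~\ref{lemSpecialization}, together
with Lemma~\ref{lemCharP} or Lemma~\ref{lemCharZero} applied over that field.
\end{proof}

\section{Proof of Theorems \ref{thmMain} and \ref{thmBass}}

Both theorems are proved by passing to the ring $R'$ of \eqref{eqSlice}, where
the factors to be counted are supported at points.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
By Lemma~\ref{lemSlice}, we may replace $k$ by $k'$ and assume that $m=n$. Choose
$f$ as in Lemma~\ref{lemEmbedding}. Proposition~\ref{propTop} gives
\[
  \ell_n\big(H^j_I(R)\big)\leq\ell_n(M_f)\leq[t^n]\,w_{d_1}(t)\cdots w_{d_j}(t).
\]
In positive characteristic, Example~\ref{exArrangement} supplies the opposite
inequality for the ideals considered there, the remaining $r-j$ generators being
taken to be zero.
\end{proof}

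\begin{proof}[Proof of Theorem~\ref{thmBass}]
Put $M=H^j_I(R)$ and $\mu=\mu^i(\fp,M)$. Number the variables so that
$x_{m+1},\dots,x_n$ give a transcendence basis of the residue field of $\fp$. Then
$R'/\fp R'$ is nonzero and Artinian. Let $\fm\subset R'$ be a maximal ideal over
$\fp$. By flat base change and Proposition~\ref{propFacts}(3),
\[
  H^i_\fm(M\otimes_RR')=H^i_\fp(M)_\fp\otimes_{R_\fp}R'_\fm
\]
is a direct sum of $\mu$ nonzero modules. Its socle has dimension at least $\mu$,
so it is a sum of at least $\mu$ copies of $E_\fm$. Replacing $R$ by $R'$, it
remains to bound $\ell_n(H^i_\fm(M))$ for a maximal ideal $\fm\subset R$.

Choose polynomials $\lambda_1,\dots,\lambda_i\in\fm$ of degree one, where
$\lambda_a$ lies in no associated prime of
$H^{a-1}_{(\lambda_1,\dots,\lambda_{a-1})}(M)$ other than $\fm$. This is possible
by Proposition~\ref{propFacts}(1). By induction on $a$, the modules
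$H^b_{(\lambda_1,\dots,\lambda_a)}(M)$ with $b<a$ are supported at $\fm$. So
Lemma~\ref{lemEdge} embeds $H^i_\fm(M)$ in $H^i_{(\lambda_1,\dots,\lambda_i)}(M)$,
which is a quotient of $M[1/\lambda_1\cdots\lambda_i]$. With $f$ as in
Lemma~\ref{lemEmbedding}, we conclude that $H^i_\fm(M)$ is a subquotient of the
$D$-module $M_f[1/\lambda_1\cdots\lambda_i]$.

For any sequence $h$ and any polynomial $\lambda$ there is an exact sequence
\[
  M_h\to M_h[1/\lambda]\to M_{(h,\lambda)}\to0,
\]
and it stays exact after localization. Applying it to
$\lambda_1,\dots,\lambda_i$ in turn yields
\[
  \ell_n\big(M_f[1/\lambda_1\cdots\lambda_i]\big)
  \leq\sum_{S\subset\{1,\dots,i\}}\ell_n\big(M_{(f,\lambda_S)}\big),
\]
where $\lambda_S=(\lambda_a)_{a\in S}$. Since $w_1(t)=t$,
Proposition~\ref{propTop} bounds the term indexed by $S$ by
$[t^n]\,t^{|S|}w_{d_1}(t)\cdots w_{d_j}(t)$. Summing over $S$ gives the theorem.
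\end{proof}

\section{Proof of Theorem \ref{thmBezout}}

Adding the bounds of Theorem~\ref{thmMain} over $j$ loses a factor of at most
$r+1$. We remove this factor by the tensor power trick. Fix $t$ and $y$ as in the
theorem, and write
\[
  P(I)=\sum_jL\big(H^j_I(R);t\big)\,y^j,\qquad
  Q=\prod_{i=1}^r\max\{1,\;y\,w_{d_i}(t)\}.
\]
For $N\geq1$, let $R_N=R^{\otimes N}$, a polynomial ring in $N$ disjoint sets of
$n$ variables. Let $I_N\subset R_N$ be the sum of the $N$ copies of $I$.

\begin{lem}\label{lemProduct}
We have $P(I_N)\geq P(I)^N$.
\end{lem}

\begin{proof}
The \v Cech complex of $I_N$ is the tensor product over $k$ of $N$ copies of that
of $I$. Hence
\[
  H^j_{I_N}(R_N)=\bigoplus_{j_1+\dots+j_N=j}
  H^{j_1}_I(R)\otimes_k\dots\otimes_kH^{j_N}_I(R).
\]
Composition series of the modules $H^{j_a}_I(R)$ filter each summand, with
quotients the external products of composition factors. If these factors have
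supports $Z_1,\dots,Z_N$, their product has the irreducible support
$Z_1\times\dots\times Z_N$, and so has at least one composition factor with that
support. Under products of affine varieties, codimensions add and degrees multiply.
The inequality follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBezout}]
The ideal $I_N$ has $Nr$ generators, and its list of degree bounds is
$d_1,\dots,d_r$ with each entry repeated $N$ times. The series $w_{d_i}$ have
nonnegative coefficients and converge at $t$. By Theorem~\ref{thmMain}, the $j$-th
term of $P(I_N)$ is at most a product of $j$ of the $Nr$ numbers $y\,w_{d_i}(t)$,
and hence at most $Q^N$. The term with $j=0$ is at most $1$, and the terms with
$j>Nr$ vanish. By Lemma~\ref{lemProduct},
\[
  P(I)^N\leq P(I_N)\leq(Nr+1)\,Q^N .
\]
Taking $N$-th roots and letting $N\to\infty$ gives $P(I)\leq Q$. For
\eqref{eqKraft}, take $y=1/w_d(t)$.
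\end{proof}

\section{Growth of the total length}

The constant $\beta$ of Theorem~\ref{thmGrowth} has the same description in all
characteristics: it is the positive solution of $w_d(1/\beta)=1$.

\begin{proof}[Proof of Theorem~\ref{thmGrowth}]
The value $t=1/\beta$ is admissible in Theorem~\ref{thmBezout}, and $t<1$. Every
composition factor of $H^j_I(R)$ contributes at least $t^n$ to $L(H^j_I(R);t)$. So
\eqref{eqKraft} gives
\[
  \beta^{-n}\sum_j\length H^j_I(R)\leq\sum_jL\big(H^j_I(R);1/\beta\big)\leq1,
\]
which is the upper bound. As $T(n,d)\geq1$, it suffices to prove the lower bound
for large $n$.

Suppose first that $\operatorname{char}k>0$. The rational function
\[
  \sum_{j\geq0}w_d(t)^j=\frac1{2-(1+t)^d}
\]
has a unique pole of smallest modulus, namely a simple pole at $1/\beta$. Its
$n$-th coefficient is therefore asymptotic to a positive multiple of $\beta^n$.
Only the terms with $1\leq j\leq n$ contribute to this coefficient, so one of them
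satisfies $[t^n]\,w_d(t)^j\geq c\,\beta^n/n$. Example~\ref{exArrangement} provides
a module with at least that many composition factors.

Now let $\operatorname{char}k=0$. For $0\leq j\leq n-1$, let
$Y_j\subset\PP^{n-1}$ be a smooth complete intersection of $j$ hypersurfaces of
degree $d$. Its top Chern class gives
\[
  \chi(Y_j)=[h^{n-1}]\,(1+h)^n\Big(\frac{dh}{1+dh}\Big)^j
  =(-1)^{n-1+j}\,[t^{n-1}]\frac{w_d(t)^j}{(1+t)^2},
\]
where the second equality comes from substituting $h=-t/(1+t)$ in the
corresponding residue. Moreover,
\[
  \sum_{j\geq0}\frac{w_d(t)^j}{(1+t)^2}
  =\frac{1-(d-1)t}{(1-(2d-1)t)(1+t)^2}.
\]
Since $d\geq2$, the coefficients of this function are again asymptotic to a
positive multiple of $\beta^n$. Hence some $j$ satisfies
$|\chi(Y_j)|\geq c'\beta^n/n$, with $c'>0$ depending only on $d$. For large $n$
this $j$ is positive, because $\chi(Y_0)=n$. By Example~\ref{exCone}, the cone over
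$Y_j$ gives $T(n,d)\geq|\chi(Y_j)|-n$, and the lower bound follows.
\end{proof}

\end{document}
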